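\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\As}{\mathbf{As}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}

\title{Identities of the loop of formal diffeomorphisms\\
and non-associative Fa\`a di Bruno coloop bialgebra}
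\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frabetti and Shestakov proved that formal diffeomorphisms with associative
coefficients form a proalgebraic loop, and computed its divisions. We extend
their theorem, with closed formulas, to all unital algebras, and we determine
which laws this loop obeys. Generic formal diffeomorphisms with $2\times2$
matrix coefficients generate a free loop with the right inverse property. For
an associative algebra $A$ over any field, the loop $\Diff(A)$ satisfies an
identity which does not follow from the right inverse property if and only if
the polynomial algebra $A[\tau]$ satisfies an identity $[x,y]^m=0$.
\end{abstract}

\noindent{\em MSC:\/} 20N05, 16R10, 16T30, 14L17

\noindent{\em Keywords:\/} Loops; Coloops; Formal diffeomorphisms; Right inverse
property; Generic matrices; Polynomial identities.

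\section{Introduction}

\subsection{Presentation and overview of the results}

For a unital algebra $A$ over a field $\F$, let $\Diff(A)$ be the set of series
$\lambda+a_1\lambda^2+a_2\lambda^3+\cdots$ with coefficients in $A$. When $A$ is
commutative and associative, substitution makes it a group. When $A$ is only
associative, substitution makes it a {\em loop}: divisions still exist, but
associativity is lost.

The main theorem of A.~Frabetti and I.~P.~Shestakov \cite[\S5.4]{FS} says that
this loop is proalgebraic on the category $\As$ of associative algebras, and
gives closed formulas for its two divisions. It accounts for the non-commutative
Fa\`a di Bruno Hopf algebra of \cite{BFK}. The same authors showed that inverses
are two-sided and that $a/b=a\circ b^{-1}$, which is the {\em right inverse
property}, whereas right alternativity, power associativity and the left inverse
property all fail \cite[\S5.5]{FS}. In characteristic zero,
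J.~M.~P\'erez-Izquierdo \cite{PI} determined when the graded version of this loop
is a group, and computed its Sabinin brackets. Related loops of series appear in
\cite{MPS14}. These results leave two questions: whether the coefficients need to
be associative, and which laws the loop satisfies besides the right inverse
property.

In this paper we answer both. First we remove associativity from the theorem of
\cite{FS}: the functor $\Diff$ is a proalgebraic loop on the category $\Alg$ of
all unital algebras, with closed formulas for both codivisions
(Thm.~\ref{thm-coloop}). The Lagrange coefficients of \cite{FS} are sums of
products of binomials, and in the left codivision each summand turns out to
belong to its own bracketing.

Our main result is the answer to the second question (Thm.~\ref{thm-main}). For
every associative algebra $A$, over every field, exactly one of the following
holds.
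\begin{itemize}
\item The identities of $\Diff(A)$ are precisely the consequences of the right
inverse property.
\item The algebra $A[\tau]$ satisfies $[x,y]^m=0$ for some $m$. In this case we
give an explicit further identity of $\Diff(A)$.
\end{itemize}
So the functor of \cite{FS} takes values in no smaller variety of loops than
that of right inverse property loops, and this is already true of the single loop
$\Diff(M_2(\F))$. On $\Alg$, in characteristic zero, no identity is left at all
(Prop.~\ref{prop-alg}).

The central step is that generic elements of $\Diff(M_2)$ generate a free right
inverse property loop (Thm.~\ref{thm-free}). A matrix series $x$ sends a point
$p$ to the two eigenvalues of $x(p)$. We show that the graph formed by these
correspondences is a forest, by varying the coefficients of the generators. The
idea of separating the points of an orbit by interpolation comes from the
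construction of free groups of scalar diffeomorphisms, see for instance
\cite[\S9]{CCGS} and \cite{MRR}. The idea of separating the elements of a free
loop one at a time goes back to G.~Higman \cite{Higman}, and was used by
J.~Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} for the non-associative
Magnus map. The second alternative above relies on theorems of S.~A.~Amitsur and
A.~R.~Kemer, stated in Section~\ref{sec-nonmatrix}.

\subsection{Motivation: matrix coefficients}

The loop $\Diff$ was proposed in \cite{FS} as a replacement for the group of
coupling constant renormalizations when amplitudes are matrices, for instance in
$M_4(\mathbb C)$. To compute in it, one has to know which rearrangements of an
iterated substitution are allowed. One could expect that matrices of a fixed size
allow more of them than free coefficients do, since matrices satisfy many
polynomial identities. Our results show that they do not. From size $2$ on, the
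only universally valid rule, beyond the loop axioms, is that a substitution is
undone by substituting the inverse series.

\section{Loops with the right inverse property}

\subsection{Loops, identities and coloops}

A {\bf loop} is a set with a multiplication and a unit $e$, in which the equations
$a\cdot x=b$ and $y\cdot a=b$ have unique solutions $x=a\backslash b$ and $y=b/a$.
Every loop identity can be written as $w=e$, where $w$ is a word in the three
operations. A loop has the {\bf right inverse property} (RIP) if
\[
(a\cdot b)\cdot b^{-1}=a,\qquad\text{where } b^{-1}=e/b .
\]
Then $b^{-1}=b\backslash e$ and $(b^{-1})^{-1}=b$, and $s\cdot x=t$ is equivalent
to $t\cdot x^{-1}=s$. In particular $(s\backslash t)^{-1}=t\backslash s$.

A functor from a variety of algebras to loops is a {\bf (pro)algebraic loop} if
its underlying functor in sets is represented by an algebra $H$. By the Yoneda
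lemma, $H$ is then a {\bf coloop bialgebra} \cite[\S2.2--2.3]{FS}. Its
comultiplication $\Delta$ and its codivisions $\delta_r,\delta_l$ are the product
and the two quotients of the canonical maps from $H$ to the coproduct $H\amalg H$.

\subsection{Free loops with the right inverse property}

We build the free RIP loop by adjoining products and quotients one at a time, as
is classically done for free loops \cite{Bruck}. It is useful to distinguish an
element as a vertex of the Cayley graph from the same element as a label.

\begin{definition}
Let $X$ be a finite non-empty set. A {\bf diagram} consists of a set $S$ of
vertices, a set of labels grouped in pairs $x\neq x^{-1}$, and labeled arrows
$s\arr{x}t$, each of which comes with its reverse $t\arr{x^{-1}}s$. It is obtained
from $S=X\sqcup\{e\}$, with no labels and no arrows, by finitely many of the
following moves.
\begin{itemize}
\item[(M1)] If $x$ is a label and no arrow labeled $x$ leaves $s$, add a new vertex
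$t$, the arrow $s\arr{x}t$ and its reverse.
\item[(M2)] If $s\ne t$ are not adjacent, add a new pair of labels $z,z^{-1}$, the
arrow $s\arr{z}t$ and its reverse.
\end{itemize}
\end{definition}

In a diagram every label occurs on some arrow, every arrow joins distinct
vertices, and there is at most one arrow from $s$ to $t$. Arrows with the same
label have distinct sources and distinct targets.

Any finite sequence of moves can be continued to an infinite one, in whose union
no move is possible. In this union, we identify each vertex $t\neq e$ with the
label of the arrow from $e$ to $t$. We set $s\cdot e=s$, and $s\cdot x=t$ whenever
$s\arr{x}t$. Call the result $\calF(X)$.

\begin{lemma}\label{lem-free}
$\calF(X)$ is the free RIP loop on $X$.
\end{lemma}

\begin{proof}
In the union, exactly one arrow goes from any vertex to any other. Each label
leaves each vertex exactly once, and enters it exactly once. So $\calF(X)$ is a
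loop. It has the RIP because arrows can be reversed, and it is generated by $X$.

Let $\rho$ be a map from $X$ to an RIP loop, and put $\rho(e)=e$. Extend it by
$\rho(t)=\rho(s)\rho(x)$ at a move (M1), and by
$\rho(z^{\pm1})=(\rho(s)\backslash\rho(t))^{\pm1}$ at a move (M2). By the RIP,
$\rho(s)\rho(x)=\rho(t)$ for every arrow $s\arr{x}t$. The arrows leaving $e$ show
that $\rho$ respects the identification of labels with vertices. Hence $\rho$ is a
homomorphism.
\end{proof}

We shall need the following words in six variables:
\begin{equation}\label{words}
g=(a(bc))\backslash((ab)c),\qquad h_0=(a'(b'c'))\backslash((a'b')c'),\qquad
h_{i+1}=(gh_i)\backslash(h_ig).
\end{equation}

\begin{lemma}\label{lem-words}
None of the identities $h_i=e$ follows from the RIP.
\end{lemma}

\begin{proof}
Labels differ from $e$ in $\calF(X)$, so it suffices to create each $h_i$ as a
label. Create in turn the labels $b,c$, the vertices $ab$, $(ab)c$, $bc$, the label
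$bc$, the vertex $a(bc)$, the label $g$ and the vertex $g=e\cdot g$. Create the
label $h_0$ in the same way.

Suppose that the label $h_i$ has just been created, on an arrow whose source is
neither $e$ nor $g$. Three moves (M1) create the vertices $h_i=e\cdot h_i$, $gh_i$
and $h_ig$. The last two are distinct and not adjacent, so (M2) creates $h_{i+1}$.
Its source $gh_i$ is again neither $e$ nor $g$.
\end{proof}

\section{Coloop of formal diffeomorphisms on all algebras}

\subsection{Loop of formal diffeomorphisms}

In an algebra which need not be associative, we write
$\langle c_0,c_1,\dots,c_\ell\rangle=(\cdots((c_0c_1)c_2)\cdots)c_\ell$. The variable
$\lambda$ commutes and associates with all coefficients.

\begin{definition}
For a unital algebra $A$, let $\Diff(A)$ be the set of series
$a=\sum_{n\ge0}a_n\lambda^{n+1}$ with $a_0=1$ and $a_n\in A$. Its unit is $e=\lambda$
and its multiplication is
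\[
a\circ b=\sum_{n\geq0}\langle a_n,\underbrace{b,\dots,b}_{n+1}\rangle .
\]
\end{definition}

For associative $A$ this is the law of \cite{FS}. Let $\calC_n^\ell$ be the set of
sequences of $\ell$ positive integers with sum $n$. Choosing the factors $b$ which
contribute a coefficient other than $b_0$, we get
\begin{equation}\label{law}
(a\circ b)_n=a_n+b_n+\sum_{\ell=1}^{n-1}\sum_{\bfn\in\calC_n^{\ell+1}}
\binom{n_1+1}{\ell}\langle a_{n_1},b_{n_2},\dots,b_{n_{\ell+1}}\rangle .
\end{equation}
The double sum involves only indices smaller than $n$. So \eqref{law} can be solved
uniquely for $a$ or for $b$, and $\Diff(A)$ is a loop. Its operations are compatible
with truncation, and are homogeneous if the $n$th coefficients have degree $n$.

The next lemma is a form of the remainder theorem for non-commutative polynomials.
It also gives a short proof of the RIP found in \cite{FS}.

\begin{lemma}\label{lem-U}
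Let $A$ be associative. For $s,x\in\Diff(A)$, consider the invertible series
\[
U_{s,x}(\lambda,\mu)=\sum_{n\ge0}s_n\sum_{i+j=n}x(\lambda)^i\mu^j\ \in A[[\lambda,\mu]].
\]
If $t=s\circ x$ and $x^{-1}=e/x$, then $t\circ x^{-1}=s$, and
\begin{align}
t(\lambda)-s(\mu)&=U_{s,x}(\lambda,\mu)\,(x(\lambda)-\mu),\label{remainder}\\
U_{s,x}(\lambda,\mu)&=U_{t,x^{-1}}(\mu,\lambda)\,U_{x^{-1},x}(\lambda,\mu).\label{cocycle}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{remainder} is a telescoping sum. Applying it to the pairs
$(t,x^{-1})$ and $(x^{-1},x)$ gives
\[
(t\circ x^{-1})(\mu)-t(\lambda)
=-U_{t,x^{-1}}(\mu,\lambda)\,U_{x^{-1},x}(\lambda,\mu)\,(x(\lambda)-\mu).
\]
Adding \eqref{remainder}, we get
$(t\circ x^{-1})(\mu)-s(\mu)=V\,(x(\lambda)-\mu)$, where $V$ is the difference of the
two sides of \eqref{cocycle}. If $V\neq0$, the lowest homogeneous part of the
right-hand side is a non-zero multiple of $\lambda-\mu$. This is impossible, since
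the left-hand side does not involve $\lambda$.
\end{proof}

We also need Taylor's formula. For a series $F$, define the derivative $F^{[k]}$ of
order $k$ by $F(\lambda+\mu)=\sum_kF^{[k]}(\lambda)\mu^k$. For any $A$,
\begin{equation}\label{taylor}
(\lambda+F)\circ(\lambda+G)=\lambda+F+G+
\sum_{k\ge1}\langle F^{[k]},\underbrace{G,\dots,G}_{k}\rangle .
\end{equation}
The divisions are obtained from \eqref{taylor} by recursion on the number of
factors. By induction on a word $w$ and the Leibniz rule,
$w(\lambda+F_1,\dots,\lambda+F_r)-\lambda$ is a universal convergent sum of monomials
in the $F_i^{[k]}$, and {\em a monomial with $d$ factors has total order $d-1$}. We
call this sum the {\bf Taylor expansion} of $w$.

\subsection{Non-associative Fa\`a di Bruno coloop bialgebra}

As in \cite{FS}, let $\calM_\ell$ be the set of sequences $\bfm=(m_1,\dots,m_\ell)$ of
non-negative integers with sum $\ell$ such that $m_1+\dots+m_j\ge j$ for all $j$. We
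let $\calM_0$ consist of the empty sequence, and always put $m_{\ell+1}=0$. The
Lagrange coefficients are
\[
d_\ell(n_1,\dots,n_\ell)=\sum_{\bfm\in\calM_\ell}\ \prod_{i=1}^\ell\binom{n_i+1}{m_i}.
\]
The elements of $\calM_\ell$ encode the planar rooted trees with $\ell+1$ vertices:
$m_i$ is the number of children of the $i$th vertex in depth-first order. Put a
letter $w_i$ on the $i$th vertex, and define recursively
\[
\langle w_1,\dots,w_{\ell+1}\rangle_{\bfm}=\langle w_1,W_1,\dots,W_{m_1}\rangle ,
\]
where $W_1,\dots,W_{m_1}$ are the monomials of the subtrees attached to the root. Each
bracketing of $w_1\cdots w_{\ell+1}$ arises from exactly one $\bfm$.

\begin{definition}
Let $H$ be the free unital non-associative algebra on $x_1,x_2,\dots$. Write $x_n$ and
$y_n$ for the two copies of its generators in $H\amalg H$, and put $u_n=x_n-y_n$ and
$v_n=y_n-x_n$. The {\bf non-associative Fa\`a di Bruno coloop bialgebra} is $H$ with
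the counit $\varepsilon(x_n)=0$ and the co-operations
\begin{align*}
\Delta(x_n)&=x_n+y_n+\sum_{\ell=1}^{n-1}\sum_{\bfn\in\calC_n^{\ell+1}}
\binom{n_1+1}{\ell}\langle x_{n_1},y_{n_2},\dots,y_{n_{\ell+1}}\rangle,\\
\delta_r(x_n)&=\sum_{\ell=0}^{n-1}(-1)^\ell\sum_{\bfn\in\calC_n^{\ell+1}}
d_\ell(n_1,\dots,n_\ell)\,\langle u_{n_1},y_{n_2},\dots,y_{n_{\ell+1}}\rangle,\\
\delta_l(x_n)&=\sum_{\ell=0}^{n-1}\sum_{\bfn\in\calC_n^{\ell+1}}\sum_{\bfm\in\calM_\ell}
\ \prod_{i=1}^\ell\binom{n_i+1}{m_i}\ \langle w_1,\dots,w_{\ell+1}\rangle_{\bfm},
\end{align*}
where $w_i=-x_{n_i}$ if $m_i>0$, and $w_i=v_{n_i}$ if $m_i=0$.
\end{definition}

For instance,
\begin{align*}
\delta_r(x_3)&=u_3-2u_1y_2-3u_2y_1+5(u_1y_1)y_1,\\
\delta_l(x_3)&=v_3-2x_1v_2-3x_2v_1+4x_1(x_1v_1)-(x_1v_1)v_1 .
\end{align*}

\begin{theorem}\label{thm-coloop}
The algebra $H$ is a coloop bialgebra in $\Alg$, and it represents the loop $\Diff$.
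Thus, for any unital algebra, $(a/b)_n$ and $(a\backslash b)_n$ are obtained by
substituting $a_k,b_k$ for $x_k,y_k$ in $\delta_r(x_n)$ and $\delta_l(x_n)$. The
associative quotient of $H$ is the Fa\`a di Bruno coloop bialgebra of \cite{FS}.
\end{theorem}

\begin{proof}
The functor $\Diff$ takes values in loops, and $H$ represents it as a functor in
sets. By \eqref{law}, $\Delta$ represents the multiplication. It remains to compute
the divisions. The series $c=a\backslash b$ satisfies
\[
c_n=b_n-a_n-\sum_{\ell\ge1}\sum_{\bfn\in\calC_n^{\ell+1}}\binom{n_1+1}{\ell}
\langle a_{n_1},c_{n_2},\dots,c_{n_{\ell+1}}\rangle .
\]
Iterating, as in the usual tree expansions of Lagrange inversion (cf.~\cite{AEP}),
we get a sum over planar rooted trees whose vertices have positive weights adding up
to $n$. A leaf of weight $k$ contributes $b_k-a_k$. A vertex of weight $k$ with
$m>0$ children contributes $-\binom{k+1}{m}a_k$. This is the formula for $\delta_l$.

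For $c=a/b$, induction on \eqref{law} gives
\[
c_n=\sum_{\ell}\sum_{\bfn\in\calC_n^{\ell+1}}\gamma(\bfn)\,
\langle a_{n_1}-b_{n_1},b_{n_2},\dots,b_{n_{\ell+1}}\rangle ,
\]
with integers $\gamma(\bfn)$ which do not depend on $A$ or $\F$. We may compute them
in a free associative $\mathbb Q$-algebra. There $\gamma(\bfn)$ is the coefficient of
$a_{n_1}b_{n_2}\cdots b_{n_{\ell+1}}$ in $a/b=a\circ(b\backslash e)$, by
Lemma~\ref{lem-U}. In the trees for $b\backslash e$, every vertex of weight $k$ with
$m\geq0$ children contributes $-\binom{k+1}{m}b_k$. By \eqref{law}, composing with
$a$ attaches $m_1$ such trees to a root which contributes
$\binom{n_1+1}{m_1}a_{n_1}$. Hence $\gamma(\bfn)=(-1)^\ell d_\ell(n_1,\dots,n_\ell)$.

Finally, forget the brackets in $\delta_l$ and expand $w_1,\dots,w_\ell$. The letter
$y_{n_i}$ can occur only if $m_i=0$, and each letter $x_{n_i}$ carries a minus sign.
Summing over $\bfm$ gives the signed labeled Lagrange coefficients
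$(-1)^\ell(-1)^{\bfe}d_\ell^{\bfe}$ of \cite[\S5.2]{FS}.
\end{proof}

\section{Formal diffeomorphisms with matrix coefficients}

\subsection{The spectral graph}

Fix a finite non-empty set $X$ and an integer $n_0\ge0$. To each $a\in X$ attach a
series, also denoted by $a$, as follows. The coefficients $a_1,\dots,a_{n_0}$ are
arbitrary fixed matrices in $M_2(\F)$. The entries of all the later coefficients are
independent indeterminates $\xi$. Let $\Bbbk$ be the field they generate over $\F$.
Lemma~\ref{lem-free} gives a homomorphism
\[
\rho:\calF(X)\longrightarrow\Diff(M_2(\Bbbk)).
\]
We denote the vertices and labels of a diagram and their images under $\rho$ by the
same letters. Thus $s\circ x=t$ for every arrow $s\arr{x}t$.

Let $K$ be an algebraic closure of $\Bbbk((\theta))$, with its valuation $\nu$, and let
$K_s\subset K$ be the separable closure. A {\bf point} is a non-zero $p\in K$ with
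$\nu(p)>0$. Series over $\Bbbk$ can be evaluated at points, since finite extensions
of $\Bbbk((\theta))$ are complete. A non-zero series in $\Bbbk[[\lambda]]$ vanishes at
no point.

For $x\in\Diff(M_2(\Bbbk))$, the eigenvalues of $x(p)$ have valuation $\nu(p)$, so they
are points. The matrices $U_{s,x}(p,q)$ are invertible. If $x(p)v=qv$, then
\begin{equation}\label{eigen}
(s\circ x)(p)\,v=s(q)\,v\quad\text{for all $s$},\qquad\text{and in particular}\qquad
x^{-1}(q)\,v=p\,v .
\end{equation}

\begin{definition}
The {\bf spectral graph} $\Gamma$ of a diagram has the points as vertices. It has an
oriented edge $(p,x,q)$ for every label $x$ and every eigenvalue $q$ of $x(p)$. The
reverse of this edge is $(q,x^{-1},p)$. The diagram is {\bf regular} if the following
conditions hold.
\begin{itemize}
\item[(R1)] For every label $x$, the characteristic polynomial of $x(\lambda)$ has
non-zero discriminant.

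Then every $x(p)$ has two distinct eigenvalues. So each edge $(p,x,q)$ has a {\bf
line}, namely the eigenspace of $x(p)$ for $q$. By \eqref{eigen} it is also the line
of the reverse edge.
\item[(R2)] Distinct edges leaving the same point have distinct lines.
\item[(R3)] The graph $\Gamma$ is a forest: it has no cycle of any length $\ge1$.
\end{itemize}
\end{definition}

For a point $p$, the map $f(\theta)\mapsto f(p)$ extends to a field embedding
$\sigma_p:K\to K$. By uniqueness of the extension of the valuation, $\sigma_p$
multiplies $\nu$ by $\nu(p)$. Hence it commutes with the evaluation of series over
$\Bbbk$.

Assume (R1). Then exactly two edges with a given label leave each point. So
$\sigma_p$ maps the component of $\theta$ isomorphically onto the component of $p$,
preserving labels and equalities of lines. {\em Any failure of} (R2) {\em or} (R3)
{\em at a point can therefore be moved to $\theta$.} Moreover, the component of
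$\theta$ lies in $K_s$, and the lines of its edges are defined over $K_s$.

\subsection{Variations}

A {\bf variation} is a finite sum $\delta=\sum c_\xi\partial_\xi$, where $c_\xi\in K$
and $\partial_\xi=\partial/\partial\xi$. For a series $f$ over $\Bbbk$, put
$\delta f(p)=\sum c_\xi(\partial_\xi f)(p)$, and define $(\delta f)'(p)$ in the same
way. The $\delta a$, for $a\in X$, are arbitrary polynomials over $M_2(K)$ divisible by
$\lambda^{n_0+2}$. By interpolation, {\em their values and first derivatives at
finitely many points can be prescribed freely}.

If $t=s\circ x$ and $x(p)v=qv$, differentiating $t=\sum s_nx^{n+1}$ gives
\begin{equation}\label{variation}
\big(\delta t(p)-\delta s(q)\big)v=U_{s,x}(p,q)\,\delta x(p)\,v .
\end{equation}

The derivations $\partial_\xi$ and $d/d\theta$ of $\Bbbk((\theta))$ extend uniquely to
$K_s$, and they are continuous on finite extensions. So a variation defines a
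derivation $r\mapsto\dot r$ from $K_s$ to $K$, with $\dot\theta=0$. For a point
$p\in K_s$, it sends $f(p)$ to $\delta f(p)+f'(p)\dot p$.

Assume (R1), and let $(p,x,q)$ be an edge in the component of $\theta$, with line
spanned by $v\in K_s^2$. If $\dot p=0$, differentiating $x(p)v=qv$ gives
$\delta x(p)v=\dot q\,v+(q-x(p))\dot v$. The operator $q-x(p)$ has kernel $Kv$, and
its image is a complement of $Kv$. Hence, for $c\in K$,
\begin{equation}\label{perturb}
\delta x(p)\,v=c\,v\quad\Longleftrightarrow\quad \dot q=c\ \text{ and }\ \dot v\in Kv
\qquad(\text{when }\dot p=0).
\end{equation}

{\em In the rest of this subsection the diagram is regular.} We show that
\eqref{variation} is the only constraint on the values of a variation.

\begin{definition}
A {\bf formal variation} on a subgraph $\Gamma_0\subset\Gamma$ is a family of matrices
$D_u(p)\in M_2(K)$, for $u\in S$ and $p\in\Gamma_0$, with $D_e(p)=0$ and with the
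following property. For each edge $(p,x,q)$ of $\Gamma_0$, of line $Kv$, there is a
vector $\alpha\in K^2$ such that
\begin{equation}\label{formal}
\big(D_t(p)-D_s(q)\big)v=U_{s,x}(p,q)\,\alpha\qquad\text{for all arrows } s\arr{x}t .
\end{equation}
\end{definition}

By \eqref{cocycle}, this condition is equivalent to the one for the reverse edge, with
$\alpha$ replaced by $-U_{x^{-1},x}(p,q)\alpha$. By \eqref{variation}, every variation
gives a formal variation $D_u(p)=\delta u(p)$ on $\Gamma$.

\begin{lemma}\label{lem-var}
\begin{enumerate}
\item If $\Gamma_0$ meets each component of $\Gamma$ in a connected or empty subgraph,
then every formal variation on $\Gamma_0$ extends to $\Gamma$.
\item For $u\in S$ and a point $p$, there are a finite subset $Y$ of the component of
$p$ and linear maps $\Phi_{a,r}$ on $M_2(K)$ such that every formal variation on
$\Gamma$ satisfies
\[
D_u(p)=\sum_{a\in X,\ r\in Y}\Phi_{a,r}\big(D_a(r)\big).
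\]
If $p=\theta$, these maps are defined over $K_s$.
\item Given a formal variation on $\Gamma$ and finitely many pairs $(u,p)$, there is a
variation with $\delta u(p)=D_u(p)$ for all these pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take zero on the components which miss $\Gamma_0$. The other components are trees,
so it suffices to extend across one edge $(p,x,q)$, of line $Kv$, to a new point $q$.
If there is an arrow $e\arr{x}t$, put $\alpha=D_t(p)v$. Otherwise put $\alpha=0$. The
arrows labeled $x$ have distinct sources, so \eqref{formal} prescribes each vector
$D_s(q)v$ at most once. Since $U_{e,x}=1$, it is compatible with $D_e(q)=0$. Note that
it imposes nothing on the value of $D_s(q)$ at a vector outside $Kv$.

2. We use induction on the order in which the vertices were created. The claim is
clear for $u\in X\cup\{e\}$. Suppose that $t$ was created by (M1) with the arrow
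$s\arr{x}t$. The label $x$ already occurred on an arrow $s_1\arr{x}t_1$ between older
vertices. For each of the two edges $(p,x,q)$, \eqref{formal} gives
\[
D_t(p)v=D_s(q)v+U_{s,x}(p,q)\,U_{s_1,x}(p,q)^{-1}\big(D_{t_1}(p)-D_{s_1}(q)\big)v .
\]
The two vectors $v$ form a basis of $K^2$, so the claim follows for $t$.

3. Choose $\delta$ with $\delta a(r)=D_a(r)$ for all $a\in X$ and all $r$ in the finite
sets given by part 2.
\end{proof}

Fix a non-zero vector $v\in K^2$. We say that two pairs $(t,p)$ and $(s,q)$ are {\bf
linked} if there are an arrow $s\arr{x}t$ and an edge $(p,x,q)$ of line $Kv$. This
relation is symmetric. By (R2), each pair is linked to at most one other. If $(t,p)$
and $(s,q)$ are linked, then $s$ and $t$ are adjacent, and $t(p)v=s(q)v$ by
\eqref{eigen}.

\begin{lemma}\label{lem-slice}
Let $\beta(u,r)\in K^2$ be a function of a vertex $u$ and a point $r$, which vanishes
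for $u=e$ and takes equal values on linked pairs. For any finite set of pairs, there
is a variation with $\delta u(r)v=\beta(u,r)$ on this set.
\end{lemma}

\begin{proof}
We construct a formal variation with $D_u(r)v=\beta(u,r)$ everywhere. Start from one
point in each component, and extend outwards. Across an edge of line $Kv$, any
matrices with these values satisfy \eqref{formal} with $\alpha=0$. Across any other
edge, \eqref{formal} concerns a vector independent of $v$. It can be solved as in
Lemma~\ref{lem-var}.1, and the values at $v$ remain free. Now apply
Lemma~\ref{lem-var}.3.
\end{proof}

\begin{lemma}\label{lem-key}
Let $s\ne t$ be non-adjacent vertices, let $z=s\backslash t$, and suppose that
$z(p)v=qv$ with $v\neq0$. For every $\alpha\in K^2$ there is a variation such that
$\delta z(p)v=\alpha$, and $\delta y(p)v=0$ for every label $y$ for which $v$ is an
eigenvector of $y(p)$.
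\end{lemma}

\begin{proof}
The class of a pair consists of the pair itself and the pair linked to it, if there
is one. The classes of $(t,p)$ and $(s,q)$ are different, because $s$ and $t$ are
distinct and not adjacent. Suppose that they contain pairs $(e,p_1)$ and $(e,q_1)$
respectively. Then
\[
p_1v=t(p)v=s(q)v=q_1v ,
\]
so $p_1=q_1$ and the classes coincide, which is a contradiction.

Hence one of the two classes contains no pair $(e,r)$. Let $\beta$ be constant on this
class and zero elsewhere, with $\beta(t,p)-\beta(s,q)=U_{s,z}(p,q)\alpha$. Apply
Lemma~\ref{lem-slice}, and then \eqref{variation} to $t=s\circ z$ and to one arrow
labeled $y$.
\end{proof}

The last lemma is needed only in characteristic $2$.

\begin{lemma}\label{lem-jet}
Let $s,t$ be vertices with $s\neq e$, let $q$ be a point, and let $M\in M_2(K)$. There
is a variation with $\delta t(\theta)=\delta s(q)=0$ and $(\delta s)'(q)=M$.
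\end{lemma}

\begin{proof}
First, $dr/d\theta\ne0$ for every $r$ in the component of $\theta$. Indeed, along an
edge $(r,x,r_1)$ the point $r_1$ is a simple root of $\det(x(r)-r_1)$, so
$dr/d\theta=0$ implies $dr_1/d\theta=0$. Following a path from $r$ to $\theta$ would
then give $1=0$.

By Lemma~\ref{lem-var}.2, for every $\xi$ we have
$(\partial_\xi s)(\theta)=\sum\Phi_{a,r}\big((\partial_\xi a)(r)\big)$. The images of
the $\Phi_{a,r}$ span $M_2(K)$, because $D_s(\theta)$ is arbitrary by
Lemma~\ref{lem-var}.1. Apply $d/d\theta$ to this equality, then apply $\sigma=\sigma_q$,
and take linear combinations over $\xi$. If all the $\delta a$ vanish at the points
$\sigma(r)$, we obtain $\delta s(q)=0$ and
\[
(\delta s)'(q)=\sum_{a,r}\sigma(dr/d\theta)\ \Phi^\sigma_{a,r}\big((\delta a)'(\sigma(r))\big).
\]
Here $\Phi^\sigma_{a,r}$ is obtained by applying $\sigma$ to the coefficients of
$\Phi_{a,r}$. By interpolation, we can choose the derivatives so that this sum is $M$,
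and also make the $\delta a$ vanish at the finitely many points which determine
$\delta t(\theta)$.
\end{proof}

\subsection{Freeness of generic diffeomorphisms}

\begin{proposition}\label{prop-regular}
Every diagram is regular.
\end{proposition}

\begin{proof}
The initial diagram has no labels, and a move (M1) does not change the spectral graph.
So we consider a regular diagram, with graph $\Gamma$, and a move (M2) which adds the
labels $z=s\backslash t$ and $z^{-1}=t\backslash s$. Let $\Gamma'$ be the enlarged graph,
and call an edge {\em new} if its label is $z^{\pm1}$. The preceding lemmas will be
applied to the old diagram. The situation is symmetric under the exchange of $s$ and
$t$, and at least one of them differs from $e$.
\medskip

\noindent i) {\em Condition} (R1). By symmetry it suffices to treat $z$. Put
$Z=z(\theta)$, so that $\dot Z=\delta z(\theta)$. Suppose that the discriminant
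vanishes. Then $Z=q+N$ with $N^2=0$. Take a non-zero $v\in\ker N$. By
Lemma~\ref{lem-key}, the vector $\dot Zv$ is arbitrary. In particular $Z$ is not scalar,
so $\ker N=Kv$.

If the characteristic is not $2$, then $q=\frac12\tr Z$ lies in $\Bbbk((\theta))$.
Differentiating $N^2=0$ gives $N\dot Nv=0$. Hence $\dot Zv\in Kv$ for all variations, a
contradiction.

In characteristic $2$ the discriminant is $(\tr Z)^2$, so $\tr\dot Z=0$ for all
variations. If $s=e$, then $\dot Z=\delta t(\theta)$ is arbitrary by Lemma~\ref{lem-var},
a contradiction. If $s\ne e$, differentiating $t=s\circ z$ gives
\[
\delta t(\theta)=\delta s(q)+(\delta s)'(q)N+\Psi(\dot Z),\qquad
\Psi(W)=\sum_{n\geq0}s_n\sum_{i+j=n}Z^iWZ^j .
\]
The map $\Psi$ is invertible, since it is the identity plus a map whose entries have
positive valuation. Since $NZ=qN$, we have $\Psi(WN)=U_{s,z}(\theta,q)WN$. So the
variation of Lemma~\ref{lem-jet} gives $\dot Z=-U_{s,z}(\theta,q)^{-1}MN$. As $N\ne0$,
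this has non-zero trace for a suitable $M$, again a contradiction.

From now on we can use \eqref{perturb} in $\Gamma'$, and move any point to $\theta$.
\medskip

\noindent ii) {\em No new edge joins a point to itself.} Otherwise $z(\theta)v=\theta v$
for some $v\neq0$. Lemma~\ref{lem-key} gives a variation with $\delta z(\theta)v=v$. Then
\eqref{perturb} gives $\dot\theta=1$, which is false.
\medskip

\noindent iii) {\em Condition} (R2). Suppose that distinct edges $(\theta,z,q)$ and
$(\theta,y,r)$ have the same line $Kv$, with $v\in K_s^2$. Then $y\ne z$. It suffices to
find a variation with
\[
\delta y(\theta)v=0\qquad\text{and}\qquad\delta z(\theta)v\notin Kv .
\]
Indeed, by \eqref{perturb} the first condition gives $\dot v\in Kv$, and the second gives
$\dot v\notin Kv$.

If $y$ is an old label, Lemma~\ref{lem-key} provides such a variation. By symmetry, it
follows that no new edge shares its line with an old edge at the same point.

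If $y=z^{-1}$, we may assume that $t\ne e$. By the previous case, no old edge at $\theta$
has line $Kv$, so $(t,\theta)$ is not linked to any pair. Apply Lemma~\ref{lem-slice} to a
function $\beta$ supported at $(t,\theta)$. Then $\delta t(\theta)v$ is arbitrary. Since
$s\neq t$, and $r\ne\theta$ by ii), we also have
$\delta s(q)v=\delta s(\theta)v=\delta t(r)v=0$. Apply \eqref{variation} to $t=s\circ z$
and to $s=t\circ z^{-1}$. It shows that $\delta z(\theta)v$ is arbitrary and that
$\delta z^{-1}(\theta)v=0$.
\medskip

\noindent iv) {\em Condition} (R3). Suppose that $\Gamma'$ has a cycle, and choose a simple
cycle $C$ with the least number of new edges. It has at least one new edge, and its length
is at least $2$ by ii). We may assume that $t\ne e$, and orient $C$ so that it contains an
edge $(p,z,q)$. Moving $q$ to $\theta$, we may assume that $q=\theta$.

Deleting the new edges of $C$ leaves a union $\Gamma_0$ of disjoint paths in $\Gamma$, some
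of which may be single points. These paths lie in different components of $\Gamma$.
Otherwise, a shortest path of $\Gamma$ joining two of them would meet $C$ only at its ends.
Both arcs of $C$ between these ends contain a new edge. Replacing one arc by that path
would give a cycle with fewer new edges.

Let $Kv$ be the line of $(p,z,q)$, and $Kv_1$ the line of the other edge of $C$ at $p$.
They are distinct by iii). Define $D_t(p)$ by
\[
D_t(p)v_1=0,\qquad D_t(p)v=U_{s,z}(p,q)v ,
\]
and let all other $D_u(r)$, for $r\in C$, be zero. This is a formal variation on
$\Gamma_0$, with $\alpha=0$ on every edge. By Lemma~\ref{lem-var}, some variation $\delta$
takes these values at all points of $C$.

By \eqref{variation}, we have $\delta z(p)v=v$. For any other edge $(r,y,r_1)$ of $C$, old
or new, of line $Kw$, all the matrices $\delta u(r)$ and $\delta u(r_1)$ annihilate $w$.
Hence $\delta y(r)w=0$, again by \eqref{variation}. Now start from $\dot q=\dot\theta=0$
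and follow $C$ from $q$ to $p$. At each step \eqref{perturb} shows that the next point has
derivative zero, so $\dot p=0$. On the last edge $(p,z,q)$ it gives $\dot q=1$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm-free}
Over any field $\F$, the homomorphism $\rho:\calF(X)\to\Diff(M_2(\Bbbk))$ is injective.

If $\F$ is infinite, the families in $\Diff(M_2(\F))^X$ which freely generate an RIP loop
form a dense $G_\delta$ set for the $\lambda$-adic topology.
\end{theorem}

\begin{proof}
Every $w\ne e$ in $\calF(X)$ is a label in some diagram. By
Proposition~\ref{prop-regular}, $\rho(w)$ has non-zero discriminant, so $\rho(w)\ne e$.
Hence $\rho$ is injective.

The entries of the coefficients of $\rho(w)-e$ are polynomials in the $\xi$, and one of
them is non-zero. If $\F$ is infinite, it takes a non-zero value over $\F$. Since $n_0$ and
the first $n_0$ coefficients were arbitrary, the open set of families at which $w\neq e$ is
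dense. The loop $\calF(X)$ is countable, so Baire's theorem applies.
\end{proof}

\section{Identities of the diffeomorphisms loop}

If $w$ is a loop word, the coefficients of $w-e$ are polynomials, with integer
coefficients, in the coefficients of the arguments. So $w=e$ holds in $\Diff(A)$ exactly
when these polynomials are identities of $A$.

\subsection{Extension of scalars}

\begin{lemma}\label{lem-scalars}
For an associative algebra $A$, the loops $\Diff(A)$ and $\Diff(A[\tau])$ satisfy the same
identities.
\end{lemma}

\begin{proof}
If $\F$ is infinite, then $A$ and $A[\tau]$ have the same polynomial identities. So let
$\F$ be finite, and suppose that $w\ne e$ at some elements of $\Diff(A[\tau])$. Multiply
their $n$th coefficients by $\tau^n$. By homogeneity, we may thus assume that they lie in
the subloop $Q$ defined by $a_n\in\tau^nA[\tau]$.

Let $P$ be a power of the characteristic, and let $\phi:Q\to\Diff(A)$ be the substitution
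$\tau\mapsto\lambda^P$. For $b\in Q$ we have $\phi(b)=\lambda+G$, with $G$ divisible by
$\lambda^P$. Since $\lambda$ is central,
$\phi(b)^P=\lambda^P+G^P\equiv\lambda^P$ modulo $\lambda^{P^2}$. Writing
$a_n=\sum_ja_{n,j}\tau^j$, we get
\[
\phi(a)\circ\phi(b)=\sum_{n,j}a_{n,j}\,\phi(b)^{Pj+n+1}\equiv
\sum_{n,j}a_{n,j}\,\lambda^{Pj}\phi(b)^{n+1}=\phi(a\circ b)\pmod{\lambda^{P^2}} .
\]
So $\phi$ induces a loop homomorphism from $Q$ to the truncation of $\Diff(A)$ modulo
$\lambda^{P^2}$.

Let $n\geq1$ be minimal with $w_n\ne0$, let $\tau^j$ occur in $w_n$, and take $P>j+1$. This
term contributes to $\phi(w)$ in degree $Pj+n+1<P^2$. Suppose that a term
$\tau^{j'}\lambda^{n'+1}$ of $w-e$ contributes in the same degree. Then $n'\ge n$ gives
$j'\le j$, so $n\le n'\le j'<P$. Hence $(n',j')=(n,j)$. Therefore
$\phi(w)\not\equiv e$, and $w=e$ fails in $\Diff(A)$.
\end{proof}

\subsection{Non-matrix algebras}\label{sec-nonmatrix}

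In this subsection $\F$ is infinite and algebras are associative. We use the following
published results.
\begin{itemize}
\item[(F1)] A prime algebra which satisfies a polynomial identity has the same identities
as $M_n(\F)$ for some $n$. This is a standard consequence of Posner's theorem, see
\cite[Ch.~1]{Rowen}.
\item[(F2)] If an algebra $B$ satisfies a polynomial identity, there is $r\geq1$ such that
the $r$th power of every nil subalgebra lies in the sum of the nilpotent ideals of $B$
(Amitsur \cite{Amitsur}, see also \cite[\S1.6]{Rowen}).
\item[(F3)] In positive characteristic, the Jacobson radical of the relatively free algebra
of countable rank in a variety not containing $M_2(\F)$ is nil of bounded index (Kemer
\cite{Kemer98}, see also \cite{Samoilov}).
\item[(F4)] In characteristic zero, an algebra which satisfies a polynomial identity has
the same identities as $T_0\otimes E_0\oplus T_1\otimes E_1$, for some superalgebra
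$T=T_0\oplus T_1$ of finite dimension over an algebraically closed extension of $\F$. Here
$E=E_0\oplus E_1$ is the Grassmann algebra (Kemer \cite{Kemer91}).
\end{itemize}

\begin{lemma}\label{lem-nil}
Let $B$ be a unital algebra satisfying $[x,y]^m=0$. The ideal generated by finitely many
commutators in $B$ is nil of bounded index.
\end{lemma}

\begin{proof}
The identity $[x,y]^m=0$ fails in $M_2(\F)$. By (F1), every prime algebra satisfying it is
commutative. So the commutator ideal of the relatively free algebra lies in its radical.
In positive characteristic the claim now follows from (F3).

In characteristic zero take $T$ as in (F4). The algebra $T_0$ satisfies $[x,y]^m=0$, so
$[T_0,T_0]\subset\operatorname{rad}T_0\subset\operatorname{rad}T$. Write the odd parts of
two elements $x,y$ of $T_0\otimes E_0\oplus T_1\otimes E_1$ in a basis of $T_1$. Their
coordinates are at most $2\dim T_1$ odd elements of $E$, which generate an ideal $I$ with
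$I^{2\dim T_1+1}=0$. Then $[x,y]$ lies in the ideal
$\operatorname{rad}T\otimes E+T\otimes I$, whose nilpotency index is bounded independently
of $x$ and $y$. Hence $B$ satisfies an identity $[x,y]z_1[x,y]z_2\cdots z_k[x,y]=0$. So each
commutator generates a nilpotent ideal of $B$, and a finite sum of such ideals is
nilpotent.
\end{proof}

\begin{proposition}\label{prop-nonmatrix}
If $A$ satisfies $[x,y]^m=0$, then $\Diff(A)$ satisfies the identity $h_i=e$ of
\eqref{words} for all large $i$.
\end{proposition}

\begin{proof}
Let $R$ be the relatively free unital algebra of countable rank in the variety of $A$. It
suffices to treat six series $a,b,c,a',b',c'$ whose coefficients are distinct free
generators of $R$. The algebra $B=R[[\lambda]]$ satisfies $[x,y]^m=0$, because $\F$ is
infinite. Put $G_1=g-\lambda$ and $G_2=h_0-\lambda$.
\medskip

\noindent i) {\em All the derivatives $G_1^{[k]}$, $G_2^{[k]}$ lie in a nil ideal of $B$.}
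For any $f=\sum f_{(k)}\lambda^k$ in $B$, write $f\circ c=\sum f_{(k)}c^k$. Let $I$ be the
closure of the ideal generated by $[b\circ c,c]$. We have
\[
(fb)\circ c=\sum_kf_{(k)}\,(b\circ c)\,c^k\equiv(f\circ c)(b\circ c)\pmod I .
\]
By induction $b^n\circ c\equiv(b\circ c)^n$. Hence $t=(a\circ b)\circ c$ and
$s=a\circ(b\circ c)$ are congruent modulo $I$. Setting $\mu=\lambda$ in \eqref{remainder}
gives $t-s=U_{s,g}(\lambda,\lambda)G_1$, so $G_1\in I$.

By the Leibniz rule, $G_1^{[k]}$ lies in the closure of the ideal generated by the
commutators $[(b\circ c)^{[i]},c^{[j]}]$ with $i+j\le k$. This ideal is nil of bounded
index by Lemma~\ref{lem-nil}, and therefore so is its closure. The same holds for $G_2$.
Since a sum of nil ideals is nil, the claim follows.
\medskip

\noindent ii) {\em For large $d$, every product of $d$ of these derivatives of total order
$d-1$ is zero.} Take $r$ as in (F2). There are finitely many products of $r$ of these
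derivatives with total order at most $4r$. By i) and (F2), they generate a nilpotent ideal
$J$.

A product of $d\ge r$ derivatives contains $j=\lfloor d/r\rfloor$ disjoint blocks of $r$
consecutive factors. If its total order is $d-1<2rj$, then fewer than $j/2$ blocks have
order greater than $4r$. So the product lies in $J^{\lceil j/2\rceil}$, which is zero for
large $d$.
\medskip

\noindent iii) Regard $h_i$ as a word in $g$ and $h_0$. Every monomial of its Taylor
expansion has at least $i+1$ factors. Indeed, if this holds for $h_i$, then by
\eqref{taylor} the expansions of $g\circ h_i$ and $h_i\circ g$ agree on all monomials with
at most $i+1$ factors. By \eqref{taylor} again, their left quotient $h_{i+1}$ has no such
monomials. Now ii) gives $h_i=e$ for large $i$.
\end{proof}

\subsection{Classification of the coefficient algebras}

\begin{theorem}\label{thm-main}
Let $A$ be a unital associative algebra over an arbitrary field $\F$. The following are
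equivalent.
\begin{enumerate}
\item The loop $\Diff(A)$ satisfies an identity which does not follow from the right inverse
property.
\item The loop $\Diff(A)$ satisfies one of the identities $h_i=e$ of \eqref{words}.
\item There is $m\geq1$ such that $[x,y]^m=0$ for all $x,y\in A[\tau]$.
\end{enumerate}
In all other cases, $\Diff(A)$ generates the variety of all RIP loops. If $\F$ is infinite,
one can replace $A[\tau]$ by $A$ in condition 3.
\end{theorem}

\begin{proof}
Put $L=\F(\tau)$ and $A_L=A\otimes L$. The ring $\F[\tau]$ is an infinite domain, so the
homogeneous components of an identity of $A[\tau]$ are again identities. Clearing
denominators, we see that $A_L$ satisfies all identities of $A[\tau]$.

If 3 holds, Proposition~\ref{prop-nonmatrix} applies to the $L$-algebra $A_L$. Since
$\Diff(A)\subset\Diff(A_L)$, this gives 2. By Lemma~\ref{lem-words}, 2 implies 1.

Suppose that 3 fails. We claim that $M_2(L)$ lies in the variety generated by $A_L$. This
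is clear if $A_L$ satisfies no polynomial identity. Otherwise, consider the relatively free
algebra of this variety. The commutator of two of its generators is not nilpotent, so it
lies outside some prime ideal. The corresponding quotient is prime and not commutative, and
the claim follows from (F1).

Now let $w=e$ be an identity of $\Diff(A)$. It holds in $\Diff(A[\tau])$ by
Lemma~\ref{lem-scalars}, hence in $\Diff(A_L)$, and hence in $\Diff(M_2(L))$. By
Theorem~\ref{thm-free}, the last loop contains free RIP loops of every finite rank. So
$w=e$ follows from the RIP, and 1 fails. Since $\Diff(A)$ has the RIP by Lemma~\ref{lem-U},
it generates the variety of RIP loops.
\end{proof}

\begin{examples}
Condition 3 fails as soon as $A$ contains a commutator which is not nilpotent. So the RIP
is the only law of $\Diff(A)$ when $A$ is $M_n(\F)$ with $n\ge2$, the algebra of real
quaternions, or any non-commutative domain. Condition 3 holds for triangular matrices and
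for the Grassmann algebra, so their loops satisfy further identities.
\end{examples}

\begin{corollary}
For every prime $p$, the free RIP loop $\calF(X)$ is residually a finite centrally nilpotent
loop of $p$-power order.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-main}, each $w\ne e$ has a non-trivial image in $\Diff(M_2(\F_p))$, and
hence in one of its truncations. By \eqref{law}, each truncation is a central extension of
the previous one by the additive group of $M_2(\F_p)$.
\end{proof}

For the loop of Theorem~\ref{thm-coloop}, even the RIP disappears. This last statement is
the only one for which we need a hypothesis on the characteristic.

\begin{proposition}\label{prop-alg}
If $\F$ has characteristic zero, an identity which holds in $\Diff(A)$ for all unital
algebras $A$ holds in all loops.
\end{proposition}

\begin{proof}
Let $w=e$ be such an identity. Let $M$ be a nilpotent algebra and $A=\F1\oplus M$. Formula
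\eqref{taylor} makes $\lambda+M[\lambda]$ a loop, in which Taylor expansions are finite. The
value of $w(\lambda+F_1,\dots,\lambda+F_r)$ at $\lambda=1$ depends only on finitely many of
the $F_i^{[k]}(1)$. By interpolation, all values of these occur with
$F_i\in\lambda^2M[\lambda]$, that is, within $\Diff(A)$. So this value is $1$ for all
$F_i\in M[\lambda]$.

The series $(1+m)\lambda$, for $m\in M$, compose as the elements $1+m$ multiply. Hence the
loop $1+M$ satisfies $w=e$. Taking for $M$ the nilpotent quotients of a free algebra, we see
that $w$ lies in the kernel of the Magnus map. This map sends the generators of the free
loop to the series $1+X_i$ in non-associative variables $X_i$ over $\mathbb Q$, and it is
injective by \cite{MPS}.
\end{proof}

\end{document}
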